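\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Prob}{\mathbf P}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\Hb}{\mathrm H_b}
\newcommand{\Hcb}{\mathrm H_{cb}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\UU}{U}
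\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title[Boundary measures and maximal representations]{Boundary measures and rigidity of maximal representations in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every maximal representation of a lattice of $\SU(1,n)$ in $\PO_\C(p,\infty)$ preserves a copy of the symmetric space of $\SU(p,q)$ for some $q\leq np$, and acts maximally on it. Duchesne, L\'ecureux and Pozzetti found a finite dimensional invariant subspace when $p\leq2$, and excluded Zariski-dense maximal representations for all $p$. We obtain both statements, with no condition on the rank, from one short argument. It replaces boundary maps by probability measures on a weakly compact ball of operators.
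\end{abstract}
\maketitle

\section{Introduction}

\subsection{Complex hyperbolic lattices and their representations}
Margulis superrigidity fails in general for lattices of $\SU(1,n)$. Some rigidity survives for actions on Hermitian symmetric spaces whose Toledo invariant is as large as possible. For finite dimensional targets, these \emph{maximal representations} have been studied by Toledo \cite{Tol}, Burger--Iozzi \cite{BI}, Burger--Iozzi--Wienhard \cite{BIW}, Pozzetti \cite{Poz} and Koziarz--Maubon \cite{KM}, among others.

Duchesne, L\'ecureux and Pozzetti \cite{DLP} extended the notion to the group $\PO_\C(p,\infty)$ of a Hermitian form $Q$ of signature $(p,\infty)$ on a Hilbert space $\calH$. The associated symmetric space $\calX_\C(p,\infty)$ has rank $p$ and infinite dimension. Their main result \cite[Theorem 1.1]{DLP} has two parts. For $p\leq2$, a maximal representation restricts to a maximal action on a finite dimensional Hermitian symmetric subspace. For arbitrary $p$, it cannot be Zariski-dense. We give a simpler proof of this result, in which the condition $p\leq 2$ plays no role.

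\begin{theorem}\label{thm:main}
Let $n,p\geq1$, let $\Gamma<\SU(1,n)$ be a lattice and let $\rho\colon\Gamma\to\PO_\C(p,\infty)$ be maximal. Then $\rho(\Gamma)$ preserves a linear subspace $E\subset\calH$ on which $Q$ is non-degenerate of signature $(p,q)$, with $p\leq q\leq np$. Consequently:
\begin{enumerate}
\item $\Gamma$ preserves a finite dimensional totally geodesic Hermitian symmetric subspace $\calY\simeq\calX_\C(p,q)$ of $\calX_\C(p,\infty)$, and $\Gamma\to\Isom(\calY)$ is maximal;
\item $\rho$ is not Zariski-dense.
\end{enumerate}
\end{theorem}

The lattice may have torsion and need not be uniform. The bound on $q$ is sharp (Remark~\ref{rem:sharp}). For $p\geq3$, statement (1) was expected in the last remark of \cite[\S6]{DLP}. As far as we know, it had only been proved assuming the existence of a boundary map to the space of maximal isotropic subspaces: see \cite[Theorem 6.7]{DLP}, and the work of Sarti and Savini \cite{SS} for measurable cocycles.

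\subsection{Boundary measures}
The space of maximal isotropic subspaces is not compact, and much of the work in \cite{DLP} goes into constructing a boundary map with values in it. The construction uses measurable fields of CAT(0) spaces, relative isometric ergodicity and algebraic groups in infinite dimension. It requires a density assumption, and the reduction to dense actions uses the classifications of infinite dimensional symmetric spaces and of tight embeddings.

We need none of these tools, because we work in the larger space $\calN$ of all $p$-dimensional subspaces on which $Q\geq0$. This is a closed ball of operators. It is compact for the weak topology, and Krein observed that the group acts on it by homeomorphisms (\cite{Krein}, see \cite[\S3.3]{OST}). Amenability thus gives, for every representation, an equivariant map from $\partial\calX_\C(1,n)$ to the probability measures on $\calN$. We use these measures as they are, and never have to show that they are Dirac masses.

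For this we extend the K\"ahler cocycle to all triples in $\calN$, which is a computation with $p\times p$ matrices. In finite dimension, the extension to transverse triples and the description of the maximal ones are due to Clerc--\O rsted \cite{CO} (see also \cite{BIWtight}). Clerc \cite{Clerc} treated arbitrary triples of the Shilov boundary by radial limits, and we follow his idea.

\subsection{Chains}
The plan of proving that chains are preserved, by means of an integral formula for the Toledo invariant, is due to Burger--Iozzi \cite{BI,BIformula} and is also followed in \cite{Poz,DLP}. The formula is usually obtained almost everywhere from the theory of Burger--Monod \cite{BM}, and then extended to all distinct triples by an argument of Bucher based on double transitivity (see \cite[Lemma 2.11]{Poz}). We derive it for all triples at once from double transitivity.

That preservation of chains forces finite dimensionality, with the bound $q\leq np$, is proved for boundary maps in \cite[Proposition 6.2]{DLP}, by an induction over generic configurations of chains and hyperchains. Here we fix $n+1$ points that generate the whole sphere under the operation of drawing chains, and we move them by a random element of $\SU(1,n)$. This separates the geometry from the measure theory, which reduces to Fubini's theorem.

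\subsection*{Outline of the paper}
Section~\ref{sec:ball} introduces $\calN$ and the boundary measures. The cocycle is studied in Section~\ref{sec:cocycle} and the integral formula is proved in Section~\ref{sec:toledo}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rigidity}. Besides standard facts on symmetric spaces and the definition of the Toledo invariant, we quote two classical results: Proposition~\ref{prop:furstenberg} and the area formula \eqref{eq:area}. No result of \cite{DLP} is used. We do not discuss its theorems on $\PO_\R(2,\infty)$ and on boundary maps for general groups.

\section{The symmetric space and its weak compactification}\label{sec:ball}

\subsection{Non-negative subspaces}
Let $1\leq p<\infty$ and $p\leq q\leq\infty$. Let $\calK$ be a separable complex Hilbert space of dimension $q$ with a fixed orthonormal basis. Scalar products are linear in the second variable. On $\calH=\C^p\oplus\calK$ we consider the Hermitian form
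\[
Q\big((u,y),(u',y')\big)=\langle u,u'\rangle-\langle y,y'\rangle,
\]
and we write $Q(v)=Q(v,v)$. We denote by $\OO_\C(p,q)$ the group of bounded invertible operators preserving $Q$, and by $\PO_\C(p,q)$ its quotient by the scalars. The group $\OO_\C(p,q)$ is path connected for the norm topology: in the polar decomposition $g=k(g^*g)^{1/2}$, the factor $k$ lies in the path connected group $\UU(p)\times\UU(\calK)$, and all real powers of $g^*g$ preserve $Q$.

The symmetric space $\calX=\calX_\C(p,q)$ is the set of $p$-dimensional positive definite subspaces of $\calH$, and $\PO_\C(p,q)$ acts transitively on it. If $E\subset\calH$ is non-degenerate of signature $(p,q')$ with $p\leq q'<\infty$, the points of $\calX$ contained in $E$ form a totally geodesic, holomorphic and isometric copy of $\calX_\C(p,q')$, which is called \emph{standard}.

Let $\calN\supset\calX$ be the set of $p$-dimensional subspaces on which $Q\geq0$. A subspace on which $Q\geq 0$ projects injectively to $\C^p$. So the elements of $\calN$ are the graphs $V_Z$ of the operators $Z\colon\C^p\to\calK$ with $\|Z\|\leq1$. We identify $Z$ with $V_Z$; then $\calX$ is the open ball $\|Z\|<1$. Moreover, for $V\in\calN$,
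\begin{equation}\label{eq:perp}
\text{if $w$ is $Q$-orthogonal to $V$, then $Q(w)\leq0$, with equality only if $w\in V$.}
\end{equation}
Indeed, if $Q(w)\geq0$ then $Q\geq0$ on $V+\C w$, which forces $w\in V$ and hence $Q(w)=0$.

For $Z,W\in\calN$ we set $\hat Zu=(u,Zu)$ and $M(Z,W)=\Id-Z^*W$, so that
\[
Q(\hat Zu,\hat Wv)=\langle u,M(Z,W)v\rangle.
\]
Let $g\in\OO_\C(p,q)$ have blocks $g_{ij}$. The $p\times p$ matrix $J_Z=g_{11}+g_{12}Z$ is invertible because $gV_Z\in\calN$. The action on $\calN$ is given by $gZ=(g_{21}+g_{22}Z)J_Z^{-1}$, that is $g\circ\hat Z=\widehat{gZ}\circ J_Z$. Since $g$ preserves $Q$,
\begin{equation}\label{eq:auto}
J_Z^*\,M(gZ,gW)\,J_W=M(Z,W).
\end{equation}

We endow $\calN$ with the topology of convergence of the matrix entries of $Z$, or equivalently of weak convergence of its $p$ columns.

\begin{lemma}[Krein]\label{lem:krein}
The space $\calN$ is compact and metrizable, and $\PO_\C(p,q)$ acts on it by homeomorphisms.
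\end{lemma}
\begin{proof}
The set $\calN$ is closed in a countable product of closed disks. Bounded operators are weakly continuous, so $g_{21}+g_{22}Z$ depends weakly continuously on $Z$, and the invertible finite matrix $J_Z$ depends continuously on $Z$. Hence $Z\mapsto gZ$ is continuous.
\end{proof}

\subsection{Boundary measures}
From now on, $G=\SU(1,n)$ and $\Gamma<G$ is a lattice. In the above model, $\calX_\C(1,n)$ is the unit ball of $\C^n$. Its boundary is the unit sphere $S$, which we endow with the Lebesgue measure class. The group $G$ preserves this class and is transitive on ordered pairs of distinct points of $S$. For each $z\in S$, the preimage of a null set under $g\mapsto gz$ is null for the Haar measure.

For a compact metrizable space $\Omega$, we denote by $\Prob(\Omega)$ the space of probability measures on $\Omega$ with the weak-$*$ topology. The amenability of point stabilizers in $S$ has the following classical consequence.

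\begin{proposition}[{Furstenberg, see \cite[\S4.3]{Zimmer}}]\label{prop:furstenberg}
If $\Gamma$ acts by homeomorphisms on a non-empty compact metrizable space $\Omega$, there is a Borel map $\phi\colon S\to\Prob(\Omega)$ such that $\phi(\gamma z)=\gamma_*\phi(z)$ for all $\gamma\in\Gamma$ and almost all $z\in S$.
\end{proposition}

By Lemma~\ref{lem:krein}, every representation $\rho\colon\Gamma\to\PO_\C(p,q)$ admits such a map $\phi\colon S\to\Prob(\calN)$. We call it a \emph{family of boundary measures} for $\rho$.

For $\mu\in\Prob(\calN)$, let $\Span(\mu)\subset\calH$ be the closed linear span of the subspaces $V\in\supp\mu$. If $F\subset\calH$ is a closed subspace, then $\{V\in\calN: V\subset F\}$ is closed. Therefore $\Span(\mu)\subset F$ if and only if $\mu$-almost every $V$ is contained in $F$. The next lemma is only needed for measurability.

\begin{lemma}\label{lem:lsc}
The dimension of $\Span(\mu_1)+\dots+\Span(\mu_m)$, possibly infinite, is a lower semicontinuous function on $\Prob(\calN)^m$.
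\end{lemma}
\begin{proof}
This dimension is at least $d$ if and only if there are $Z_1,\dots,Z_d\in\bigcup_j\supp\mu_j$ such that the matrix $(\hat Z_1|\cdots|\hat Z_d)$ has a non-zero minor of size $d$. This minor stays non-zero when each $Z_i$ varies in a small open set $U_i$. The condition that $U_i$ meets $\supp\mu_j$ reads $\mu_j(U_i)>0$, and it is open.
\end{proof}

\section{The Bergmann cocycle on the closed ball}\label{sec:cocycle}

\subsection{Definition and invariance}
For $Z,W\in\calN$, the eigenvalues of $M(Z,W)$ lie in the disk $|1-\lambda|\leq1$. So the non-zero ones have an argument in $(-\pi/2,\pi/2)$.

\begin{definition}
Let $\alpha(Z,W)$ be the sum of the arguments of the non-zero eigenvalues of $M(Z,W)$, counted with multiplicity. The \emph{Bergmann cocycle} is the function on $\calN^3$ given by
\[
\beta(Z_0,Z_1,Z_2)=\frac2\pi\big(\alpha(Z_0,Z_1)+\alpha(Z_1,Z_2)+\alpha(Z_2,Z_0)\big).
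\]
\end{definition}

Since $\alpha(W,Z)=-\alpha(Z,W)$, the function $\beta$ is alternating and satisfies the cocycle identity everywhere. Considering the eigenvalues one at a time, we get
\begin{equation}\label{eq:radial}
\alpha(Z,W)=\lim_{r\uparrow1}\alpha(rZ,W)=-\lim_{r\uparrow1}\sum_{m\geq1}\frac{r^m}{m}\operatorname{Im}\trace\big((Z^*W)^m\big).
\end{equation}
The entries of $Z^*W$ are pointwise limits of continuous functions on $\calN^2$, so $\beta$ is Borel.

Let $\omega$ be the K\"ahler form of $\calX$, for the metric with minimal holomorphic sectional curvature $-1$. The classical formula for the symplectic area of a geodesic triangle \cite{DT,CO} reads
\begin{equation}\label{eq:area}
\frac1\pi\int_{\Delta(Z_0,Z_1,Z_2)}\omega=\beta(Z_0,Z_1,Z_2)\qquad\text{for }Z_0,Z_1,Z_2\in\calX.
\end{equation}
This fixes our convention for the sign of $\omega$, which has no effect on maximality. The formula is proved in these references for finite $q$. It follows for $q=\infty$ because any three points lie in a standard finite dimensional subspace.

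\begin{proposition}\label{prop:invariance}
The cocycle $\beta$ is $\PO_\C(p,q)$-invariant on all of $\calN^3$.
\end{proposition}
\begin{proof}
Fix $Z,W\in\calN$ and set $M=M(Z,W)$, $N=\ker M$ and $k=\dim N$. If $u\in N$ then $\langle Zu,Wu\rangle=\|u\|^2$. As $Z$ and $W$ are contractions, this gives $Zu=Wu$ and $\|Wu\|=\|u\|$, hence $W^*Zu=W^*Wu=u$. Thus $N\subset\ker M^*$, and equality holds by dimension. It follows that $M=0\oplus M_1$ on $\C^p=N\oplus N^\perp$, with $M_1$ invertible. In particular $M$ has exactly $p-k$ non-zero eigenvalues, and $\alpha(Z,W)$ is an argument of $\det M_1$.

Let $g\in\OO_\C(p,q)$. By \eqref{eq:auto}, the matrix $M'=M(gZ,gW)$ has the same rank as $M$. We decompose it in the same way as $0\oplus M_1'$. For $\varepsilon>0$ we have
\[
J_Z^*(M'+\varepsilon\Id)J_W=M+\varepsilon J_Z^*J_W.
\]
Take determinants, divide by $\varepsilon^k$ and let $\varepsilon\to0$. This gives
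\[
\overline{\det J_Z}\,\det J_W\,\det M_1'=\det H\,\det M_1,
\]
where $H$ is the compression of $J_Z^*J_W$ to $N$, and empty determinants are equal to $1$. Since $Z=W$ on $N$, we have $J_Z=J_W$ on $N$, so $H$ is positive definite. Therefore
\[
\alpha(gZ,gW)\equiv\alpha(Z,W)+\arg\det J_Z-\arg\det J_W\pmod{2\pi}.
\]
Summing over the three sides of a triple, we find that $\beta(gZ_0,gZ_1,gZ_2)-\beta(Z_0,Z_1,Z_2)$ is an integer multiple of $4$.

As $g$ moves along a norm continuous path, the matrix $M(gZ,gW)$ varies continuously and keeps exactly $p-k$ non-zero eigenvalues. Hence $\alpha(gZ,gW)$ varies continuously. Since $\OO_\C(p,q)$ is path connected, the above multiple of $4$ is zero.
\end{proof}

\subsection{Maximal triples}
We call a triple in $\calN^3$ \emph{maximal} if $\beta$ takes the value $\pm p$ on it.

\begin{proposition}\label{prop:maximal}
We have $|\beta|\leq p$ on $\calN^3$. If $(V_0,V_1,V_2)$ is maximal, then
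\[
V_0+V_1=V_1+V_2=V_2+V_0,
\]
and this subspace is non-degenerate of signature $(p,p)$.
\end{proposition}
\begin{proof}
Write $V_i=V_{Z_i}$ and $M_{ij}=M(Z_i,Z_j)$. We claim that $|\beta(Z_0,Z_1,Z_2)|\leq\rk M_{12}$. This is clear if $Z_0=0$. It follows for $Z_0\in\calX$ by transitivity, both sides being invariant, and then for $Z_0\in\calN$ by \eqref{eq:radial}. So $|\beta|\leq p$, and a maximal triple is \emph{transverse}, in the sense that $M_{ij}$ is invertible for all $i\neq j$.

For any transverse triple, consider the invertible matrix $T=M_{01}M_{21}^{-1}M_{20}$. Given $u\in\C^p$, set
\[
v_0=\hat Z_0u\in V_0,\qquad v_1=\hat Z_1M_{21}^{-1}M_{20}u\in V_1.
\]
Then $v_0-v_1$ is $Q$-orthogonal to $V_2$, and $Q(v_0,v_1)=\langle u,Tu\rangle$. Hence
\begin{equation}\label{eq:three}
2\operatorname{Re}\langle u,Tu\rangle=Q(v_0)+Q(v_1)+\big(-Q(v_0-v_1)\big),
\end{equation}
and the three terms on the right are non-negative, the last one by \eqref{eq:perp}. So the eigenvalues of $T$ have arguments in $[-\pi/2,\pi/2]$. Let $\tau$ be the sum of these arguments. Computing $\det T$ shows that $\tau\equiv\frac\pi2\beta\pmod{2\pi}$. The triples $(rZ_0,rZ_1,rZ_2)$, $0\leq r\leq1$, are all transverse. Along this path $\tau$ and $\beta$ are continuous, and both vanish at $r=0$. Thus $\tau=\frac\pi2\beta$.

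If the triple is maximal, all the eigenvalues of $T$ are therefore purely imaginary. The non-negative matrix $T+T^*$ then has trace zero, so it vanishes. By \eqref{eq:three} and \eqref{eq:perp}, we get $Q(v_0)=0$ and $v_0-v_1\in V_2$ for every $u$. So $V_0$ is totally isotropic and contained in $V_1+V_2$. The same holds after permuting the indices. Finally $V_1$ and $V_2$ are totally isotropic and $M_{12}$ is invertible, so $V_1+V_2$ has signature $(p,p)$.
\end{proof}

We extend $\beta$ to $\Prob(\calN)^3$ by setting
\[
\beta(\mu_0,\mu_1,\mu_2)=\int_{\calN^3}\beta\;\mathrm d(\mu_0\otimes\mu_1\otimes\mu_2).
\]
This is again a Borel, alternating, invariant cocycle bounded by $p$.

\begin{corollary}\label{cor:measures}
If $|\beta(\mu_0,\mu_1,\mu_2)|=p$, then $\Span(\mu_0)+\Span(\mu_1)$ is non-degenerate of signature $(p,p)$ and contains $\Span(\mu_2)$.
\end{corollary}
\begin{proof}
Almost every triple is maximal for the product measure. By Fubini's theorem there is a maximal triple $(V_0,V_1,V_2)$, with $V_i\in\supp\mu_i$, which stays maximal when any one entry $V_i$ is replaced by $\mu_i$-almost any $V$. By Proposition~\ref{prop:maximal}, the space $F=V_0+V_1=V_1+V_2=V_2+V_0$ then contains the three spaces $\Span(\mu_i)$. On the other hand $F=V_0+V_1\subset\Span(\mu_0)+\Span(\mu_1)$.
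\end{proof}

\section{Bounded cohomology and the Toledo invariant}\label{sec:toledo}

\subsection{Maximal representations}
We use homogeneous cochains, and refer to \cite{Monod} for bounded cohomology. By \eqref{eq:area}, the \emph{bounded K\"ahler class} $\kappa^b\in\Hb^2(\PO_\C(p,q),\R)$ is represented by the cocycle $\beta(g_0o,g_1o,g_2o)$, for any base point $o\in\calX$. We write $\beta_n$ for the Bergmann cocycle on the closed unit ball of $\C^n$. The class $\kappa_n^{cb}$ of $\beta_n(g_00,g_10,g_20)$ spans the line $\Hcb^2(G,\R)$.

The continuous bounded $\Gamma$-invariant cochains on $G$ compute the bounded cohomology of $\Gamma$, the isomorphism being induced by restriction to $\Gamma$. On such cochains, the \emph{transfer} $T_b^*\colon\Hb^2(\Gamma,\R)\to\Hcb^2(G,\R)$ sends $c$ to
\[
(g_0,g_1,g_2)\longmapsto\int_{\Gamma\backslash G}c(gg_0,gg_1,gg_2)\,\mathrm dg,
\]
where $\mathrm dg$ is the invariant probability measure; see \cite[\S2.7.2]{BIformula} or \cite[\S2.2]{Poz}. The following definition is that of \cite[\S5.4]{DLP}.

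\begin{definition}
The \emph{Toledo invariant} of $\rho\colon\Gamma\to\PO_\C(p,q)$ is the real number $i_\rho$ defined by $T_b^*\rho^*\kappa^b=i_\rho\kappa_n^{cb}$. One says that $\rho$ is \emph{maximal} when $|i_\rho|=p$.
\end{definition}

\subsection{The integral formula}
The next lemma involves no measurability assumption. If $Y$ is a $G$-set, $c$ is a function on $Y^3$ and $y\in Y$, we write $c_y(g_0,g_1,g_2)=c(g_0y,g_1y,g_2y)$.

\begin{lemma}\label{lem:vanishing}
Let $Y$ be a $G$-set containing $S$ as an orbit, and let $c\colon Y^3\to\R$ be a bounded, alternating, $G$-invariant cocycle. Assume that, for some $y\in Y$, the cocycle $c_y$ is the coboundary of a bounded $G$-invariant function on $G^2$. Then $c$ vanishes on $S^3$.
\end{lemma}
\begin{proof}
Fix $z\in S$, with stabilizer $P$. By the cocycle identity, $c_z-c_y$ is the coboundary of the bounded invariant function
\[
(g_0,g_1)\longmapsto c(g_0y,g_0z,g_1z)-c(g_0y,g_1y,g_1z).
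\]
So $c_z$ is also the coboundary of a bounded invariant function. In other words, there is a bounded function $b\colon G\to\R$ such that
\[
c(z,gz,ghz)=b(g)+b(h)-b(gh)\qquad\text{for all }g,h\in G.
\]
Since $c$ is alternating, the left hand side vanishes whenever $g$, $h$ or $gh$ lies in $P$. In particular $b|_P$ is a bounded homomorphism, so it is zero. It follows that $b$ is constant on each double coset $PgP$ and that $b(g^{-1})=-b(g)$. By double transitivity, $g^{-1}\in PgP$ for every $g$. Hence $b=0$.
\end{proof}

\begin{proposition}\label{prop:formula}
Let $\phi$ be a family of boundary measures for $\rho\colon\Gamma\to\PO_\C(p,q)$. For every $(x,y,z)\in S^3$,
\[
\int_{\Gamma\backslash G}\beta\big(\phi(gx),\phi(gy),\phi(gz)\big)\,\mathrm dg=i_\rho\,\beta_n(x,y,z).
\]
\end{proposition}
\begin{proof}
Since $G\to\Gamma\backslash G$ is a covering of manifolds, there is a continuous function $\chi\geq0$ on $G$, with $\chi(1)=1$, whose $\Gamma$-translates form a locally finite partition of unity. We extend $\phi$ to the $G$-set $Y=G\sqcup S$ by the $\Gamma$-equivariant formula
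\[
\phi(g)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}g)\,\delta_{\rho(\gamma)0}\qquad(g\in G).
\]
The cocycle $\beta(\phi(g_0),\phi(g_1),\phi(g_2))$ on $G$ is continuous, bounded and $\Gamma$-invariant. It represents $\rho^*\kappa^b$, because $\phi(\gamma)=\delta_{\rho(\gamma)0}$ for $\gamma\in\Gamma$.

Let $y\mapsto\bar y$ be the equivariant map from $Y$ to the closed unit ball of $\C^n$ which is the identity on $S$ and sends $g\in G$ to $g0$. For $y_0,y_1,y_2\in Y$, set
\[
c(y_0,y_1,y_2)=\int_{\Gamma\backslash G}\beta\big(\phi(gy_0),\phi(gy_1),\phi(gy_2)\big)\,\mathrm dg-i_\rho\,\beta_n(\bar y_0,\bar y_1,\bar y_2).
\]
For each fixed triple, the integrand is a bounded Borel function on $G$, and it is $\Gamma$-invariant almost everywhere by Proposition~\ref{prop:invariance}. So $c$ is defined on all of $Y^3$. It is a bounded alternating cocycle, and it is $G$-invariant because $\mathrm dg$ and $\beta_n$ are. At the point $1\in G\subset Y$, the cocycle $c_1$ represents $T_b^*\rho^*\kappa^b-i_\rho\kappa_n^{cb}=0$. Lemma~\ref{lem:vanishing} concludes the proof.
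\end{proof}

\section{Maximal representations in \texorpdfstring{$\PO_\C(p,\infty)$}{PO(p,infinity)}}\label{sec:rigidity}

\subsection{Generating the sphere by chains}
The \emph{chain} through two distinct points of $S$ is the circle in which the complex affine line joining them meets $S$. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$ and let $C_j=S\cap\C e_j$. Since $G$ acts projectively and doubly transitively, every chain is a $G$-translate of $C_1$. The identity $\arg(1-e^{i\theta})=(\theta-\pi)/2$, valid for $0<\theta<2\pi$, shows that $|\beta_n|=1$ on triples of distinct points of $C_1$, and hence of any chain. Proposition~\ref{prop:formula}, the bound $|\beta|\leq p$ and Corollary~\ref{cor:measures} now give the following.

\begin{corollary}\label{cor:chains}
Let $\phi$ be a family of boundary measures for a maximal representation, and set $\Phi(z)=\Span(\phi(z))$. Let $x,y,z$ be any three distinct points on a chain. Then, for almost every $g\in G$, the space $\Phi(gx)+\Phi(gy)$ is non-degenerate of signature $(p,p)$ and contains $\Phi(gz)$. \qed
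\end{corollary}

\begin{lemma}\label{lem:generate}
Let $\Sigma\subset S$ contain $-e_1,e_1,e_2,\dots,e_n$, as well as the chain through any two distinct points of $\Sigma$. Then $\Sigma=S$.
\end{lemma}
\begin{proof}
If $u,v\in\Sigma$ are orthogonal, then $(1-t)u+tv\in\Sigma$ for every $t$ on the circle
\[
\Lambda=\{t\in\C:\ |t|^2+|1-t|^2=1\},
\]
which passes through $0$ and $1$.

We first show that $C_j\subset\Sigma$ for all $j$. This is clear for $j=1$. For $j\geq2$, consider the complex line parametrized by $\ell(t)=\frac{1+t}{\sqrt5}e_1+te_j$. The two numbers $t=(1\pm i)/2$ lie on $\Lambda$ and satisfy $|1+t|/\sqrt5=|1-t|$. For each of them, $\ell(t)=(1-t)u+te_j$ with $u\in C_1$, so $\ell(t)\in\Sigma$. The chain through these two points contains $\ell(-1)=-e_j$. Hence $\pm e_j\in\Sigma$ and $C_j\subset\Sigma$.

Now let $2\leq j\leq n$ and assume by induction that $S\cap\C^{j-1}\subset\Sigma$. Let $z=z'+z_je_j\in S$ with $z'\in\C^{j-1}$. Choose $t\in\Lambda$ with $|t|=|z_j|$. Then $|1-t|=\|z'\|$, so $z=(1-t)u+tv$ for some $u\in S\cap\C^{j-1}$ and $v\in C_j$. Thus $z\in\Sigma$.
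\end{proof}

\subsection{The invariant subspace}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ be a family of boundary measures for $\rho$, let $\Phi(z)=\Span(\phi(z))$, and set
\[
E=\Span\Big(\int_S\phi(z)\,\mathrm dz\Big),
\]
where $\mathrm dz$ is the uniform probability measure. This is the smallest closed subspace that contains $\Phi(z)$ for almost every $z$, so it is $\rho(\Gamma)$-invariant.

Let $x_0=-e_1$ and $x_j=e_j$ for $1\leq j\leq n$. For $g\in G$ we set
\[
E_g=\Phi(gx_0)+\dots+\Phi(gx_n).
\]
By Corollary~\ref{cor:chains}, for almost every $g$, each of the $n$ spaces $\Phi(gx_0)+\Phi(gx_j)$, $j\geq1$, has dimension $2p$ and signature $(p,p)$. They all contain $\Phi(gx_0)$, which has dimension at least $p$. So $\dim E_g\leq 2p+(n-1)p=(n+1)p$ for almost every $g$.

Consider the set
\[
\Sigma=\{z\in S:\ \Phi(gz)\subset E_g\text{ for almost every }g\in G\}.
\]
It contains $x_0,\dots,x_n$. By Corollary~\ref{cor:chains}, it contains the chain through any two of its points. Hence $\Sigma=S$ by Lemma~\ref{lem:generate}. Thus, for every $z\in S$ and almost every $g$,
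\[
\dim\big(E_g+\Phi(gz)\big)=\dim E_g\leq(n+1)p.
\]
This is a Borel condition on $(g,z)$ by Lemma~\ref{lem:lsc}. By Fubini's theorem, for almost every $g$ it holds for almost every $z$. Since $g$ preserves null sets, we get $E\subset E_g$ for almost every $g$. Conversely, for almost every $g$, all the spaces $\Phi(gx_j)$ are contained in $E$. So $E=E_g$ for almost every $g$.

In particular, $\dim E\leq(n+1)p$ and $E$ contains a non-degenerate subspace $F$ of signature $(p,p)$. The $Q$-orthogonal complement of $F$ is negative definite, by \eqref{eq:perp} applied to a positive definite $p$-dimensional subspace of $F$. So $E$ is non-degenerate of signature $(p,q)$ with $p\leq q\leq np$.

Let $\calY\simeq\calX_\C(p,q)$ be the standard subspace defined by $E$. It is $\Gamma$-invariant, it has rank $p$, and its K\"ahler form is the restriction of $\omega$. Choosing the base point in $\calY$, we see that the bounded K\"ahler classes of $\calY$ and of $\calX_\C(p,\infty)$ have the same pullback to $\Gamma$. So the action on $\calY$ has Toledo invariant $i_\rho=\pm p$, which proves (1).

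Finally, Zariski-density of $\rho$ means that the preimage of $\rho(\Gamma)$ in $\OO_\C(p,\infty)$ lies in no proper standard algebraic subgroup, that is, in no proper subgroup defined by polynomial equations of bounded degree in the matrix coefficients \cite[Definition 1.4 and \S3.1]{DLP}. This preimage lies in the stabilizer of $E$. In an orthonormal basis $(f_i)$ of $\calH$ that begins with a basis of $E$, the stabilizer is defined by the linear equations $\langle f_j,gf_i\rangle=0$ for $i\leq\dim E<j$. It is a proper subgroup because $\OO_\C(p,\infty)$ is transitive on $\calX_\C(p,\infty)\neq\calY$. This proves (2).
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\Gamma$ act on $\calH=(\C^{1,n}\otimes\C^p)\oplus\ell^2$ through its action on $\C^{1,n}$, the summand $\ell^2$ being negative definite. The equivariant map $z\mapsto z\otimes\Id$ pulls $\beta$ back to $p\beta_n$, so this representation is maximal. If $E$ is invariant of signature $(p,q)$, then $\Gamma$ preserves a definite form on its $Q$-orthogonal complement. So $E$ contains all eigenvectors of elements of $\Gamma$ with eigenvalue of modulus greater than $1$. These span $\C^{1,n}\otimes\C^p$, since attracting fixed points are dense in $S$. Thus the bound $q\leq np$ cannot be improved.
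\end{remark}

\end{document}
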